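\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\title{\Large\bf A short proof that Tamo--Barg codes are optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a locally recoverable (LRC) code, each symbol can be computed from at most $r$ others. Tamo and Barg constructed subcodes of Reed--Solomon codes whose distance is the largest possible for their length, cardinality and locality. We give a short, self-contained proof of their theorem. One explicit codeword determines the exact distance, so no general bound on LRC codes is needed for this. That no code, linear or not, does better follows by listing its coordinates in a suitable order and counting among the first $n-d+1$ of them. The same arguments cover local correction of several erasures.
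\end{abstract}

\section{Introduction}
A distributed storage system should survive the loss of many nodes, and it should also rebuild a single lost node without contacting many others. The first requirement calls for a code with large minimum distance $d$, and the second for a code with small locality $r$. For a $q$-ary code of length $n$ and cardinality $q^k$, the two are linked by the Singleton-type bound $d\le n-k-\lceil k/r\rceil+2$ \cite{GHSY,PD}. The main theorem of Tamo and Barg \cite[Thm.~3.1]{TB} states that certain subcodes of Reed--Solomon codes attain it.

Their proof has three ingredients. Interpolation gives the locality, a count of roots bounds the distance from below, and the Singleton-type bound supplies the matching estimate from above. Later treatments such as \cite{JMX} follow the same plan. The first two ingredients take a few lines, and we keep them. Most of the work is in the third.

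Several proofs of the bound are known. In \cite{TB}, a random ordering is used to prove a Tur\'an theorem for directed graphs. This gives a bound on the rate, which is used in turn to find a large set of coordinates that does not determine the codeword. For linear codes, Gopalan et al.\ \cite{GHSY} grow such a set greedily. They track its rank, truncate the last step if necessary, and analyze two cases. Another proof for linear codes uses parity-check matrices \cite{Hao}. For nonlinear systematic codes, Forbes and Yekhanin \cite{FY} build a chain of subcodes by averaging, estimate its length, and apply the Singleton bound to its last nontrivial member. Cadambe and Mazumdar \cite{CM} obtain the bound from a stronger, alphabet-dependent one, proved by shortening.

We simplify the proof of the theorem in two ways. First, we compute the distance of the code without the bound, by writing down a codeword of minimum weight. Second, we prove the bound itself for arbitrary codes by a single count. Instead of building a set that does not determine the codeword, we order all the coordinates and look at the first $n-d+1$, which do determine it. This removes the stopping rule and the special treatment of the last step. It needs no ranks, subcodes, averaging or auxiliary theorems, and it gives the bound on the rate as well.

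Both steps have precedents. The greedy choice of recovering sets is due to \cite{GHSY}, and it is continued until all coordinates are covered in \cite[Sect.~3.1]{GXY}. Agarwal et al.\ \cite{ABHMT} count restrictions of a code to greedily chosen sets, although the Singleton-type bound they obtain in this way is slightly weaker. Products of linear factors are the classical minimum-weight words of Reed--Solomon codes, and Chara et al.\ \cite[Thm.~4.4]{CKMTW} use products of the same kind as ours for LRC codes on fiber products of curves. Our contribution is the count in the appendix and the short complete proof that results. We claim no new codes or bounds.

\vspace*{.05in}
{\em Overview of the paper:}
Section~\ref{sect:prelim} states the bound, and Section~\ref{sect:construction} proves the theorem of Tamo and Barg. Section~\ref{sect:gen} treats local codes of larger distance. The whole proof of the main result consists of Section~\ref{sect:general} and the appendix, neither of which relies on a cited result.

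Throughout, $n,k,r$ are positive integers, $q\ge2$, and $[n]=\{1,\dots,n\}$.

\section{Preliminaries on LRC codes}\label{sect:prelim}
Let $\cC$ be a code of length $n$ and cardinality $q^k$ over an alphabet of size $q$. We call $\cC$ an {\em $(n,k,r)$ LRC code} if each $i\in[n]$ has a {\em recovering set} $I_i\subseteq[n]\setminus\{i\}$, $|I_i|\le r$, such that any two codewords that agree on $I_i$ also agree at $i$. The code need not be linear, and the recovering sets may overlap in any way.

The following bounds are known \cite{GHSY,PD}, \cite[Thm.~2.1]{TB}. Our proof is in the appendix.

\begin{theorem}\label{thm:bound}
Every $(n,k,r)$ LRC code with minimum distance $d$ satisfies
\begin{equation}\label{eq:rate}
\frac kn\le\frac r{r+1}
\end{equation}
and
\begin{equation}\label{eq:bound}
d\le n-k-\Big\lceil\frac kr\Big\rceil+2.
\end{equation}
\end{theorem}

An LRC code is {\em optimal} if equality holds in \eqref{eq:bound}.

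\section{Code Construction}\label{sect:construction}

\subsection{General construction}\label{sect:general}
Let $A_1,\dots,A_m$ be disjoint subsets of $\ff_q$ of size $r+1$, let $A$ be their union, and put $n=m(r+1)$. Let $g\in\ff_q[x]$ be a {\em good polynomial} for these sets, that is, a polynomial of degree $r+1$ that takes a constant value $\gamma_l$ on each $A_l$.

\begin{cnstr}[Tamo and Barg \cite{TB}]\label{cnstr:TB}
{\rm Let $1\le k\le mr$. To a message $a=(a_0,\dots,a_{k-1})\in\ff_q^k$ assign the polynomial
\begin{equation}\label{eq:f}
f_a(x)=\sum_{t=0}^{k-1}a_t\,g(x)^{\lfloor t/r\rfloor}x^{t\bmod r}.
\end{equation}
The code $\cC$ consists of the vectors $(f_a(\alpha))_{\alpha\in A}$, $a\in\ff_q^k$.}
\end{cnstr}

Thus $f_a$ ranges over the span of the products $g^jx^i$ with $j\ge0$, $0\le i<r$ and $jr+i<k$. If $r$ divides $k$, this is Construction~1 of \cite{TB}. Otherwise it is the extension given in Remark~3 of Section~III-A there. The condition $k\le mr$ is the necessary condition \eqref{eq:rate}, so no feasible dimension is excluded.

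\begin{theorem}[Tamo and Barg]\label{thm:main}
The linear code $\cC$ has dimension $k$, locality $r$ and minimum distance exactly $n-k-\lceil k/r\rceil+2$. In other words, it is an optimal $(n,k,r)$ LRC code.
\end{theorem}

\begin{IEEEproof}
Replacing $g$ by $\gamma_l$ in \eqref{eq:f} shows that on $A_l$ the polynomial $f_a$ agrees with a polynomial of degree less than $r$. Hence any $r$ of its values on $A_l$ determine the remaining one, and $\cC$ has locality $r$.

Write $k-1=ur+v$ with $0\le v<r$. Then $u=\lceil k/r\rceil-1<m$, and so
$$
D:=u(r+1)+v=k+\lceil k/r\rceil-2<n.
$$
The polynomial multiplying $a_t$ in \eqref{eq:f} has degree $t+\lfloor t/r\rfloor$, which increases strictly with $t$ and equals $D$ for $t=k-1$. So if $a\ne0$, then $f_a$ is nonzero and has at most $D$ roots. Therefore $\dim\cC=k$ and $d\ge n-D$.

Finally, choose a set $B\subset A_{u+1}$ of size $v$ and put
\begin{equation}\label{eq:w}
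w(x)=\prod_{l=1}^{u}\big(g(x)-\gamma_l\big)\prod_{\beta\in B}(x-\beta).
\end{equation}
This nonzero polynomial is a combination of the products $g^jx^i$ with $j\le u$ and $i\le v$, so $w=f_a$ for some $a\ne0$. It vanishes at the $D$ points of $A_1\cup\dots\cup A_u\cup B$. Hence $d=n-D$.
\end{IEEEproof}

\begin{xmpl}{\rm
Take the $(9,4,2)$ code over $\ff_{13}$ from \cite[Example~1]{TB}, with $g(x)=x^3$ and the sets $\{1,3,9\}$, $\{2,6,5\}$, $\{4,12,10\}$. Here $u=v=1$, and $w(x)=(x^3-1)(x-2)$ gives the codeword
$$
(0,0,0,\;0,2,8,\;9,6,10)
$$
of minimum weight $5$.}
\end{xmpl}

{\em Remark:} The proofs of Theorems~\ref{thm:bound} and~\ref{thm:main} are independent of each other. A reader who has checked the appendix may skip the paragraph containing \eqref{eq:w}, since \eqref{eq:bound} also gives $d\le n-D$.

\subsection{Good polynomials from the structure of the field}
A good polynomial is part of the hypothesis of Theorem~\ref{thm:main}. For completeness we recall the explicit families of \cite[Sect.~III-B]{TB}, described through affine groups as in \cite{JMX}.

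Let $K$ be a subfield of $\ff_q$, let $M$ be a subgroup of $K^\ast$, and let $H$ be a $K$-subspace of $\ff_q$, with $|M||H|=r+1$. The maps $x\mapsto\zeta x+h$, where $\zeta\in M$ and $h\in H$, form a group $G$ of order $r+1$. The polynomial
$$
g(x)=\prod_{\sigma\in G}\sigma(x)
$$
has degree $r+1$ and is constant on the orbits of $G$. If a map other than the identity fixes a point $b$, then $\zeta\ne1$ and $b=h/(1-\zeta)\in H$. So every orbit outside $H$ has size $r+1$, and if $M=\{1\}$, then every orbit does. Any collection of orbits of this size can serve as $A_1,\dots,A_m$.

In particular, taking $H=\{0\}$ or $M=\{1\}$ gives optimal codes of every length $n\le q$ divisible by $r+1$, whenever $r+1$ divides $q-1$ or $q$.

\section{A Generalization of the Main Construction}\label{sect:gen}
Let $\rho\ge2$. A $q$-ary code of length $n$ and cardinality $q^k$ is an {\em $(n,k,r,\rho)$ LRC code} if every coordinate lies in a set $R\subseteq[n]$, $|R|\le r+\rho-1$, such that distinct restrictions of codewords to $R$ differ in at least $\rho$ places. The bound below was proved for linear codes in \cite{PKLK}, and the statement about equality is from \cite[Sect.~V-C]{TB}.

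\begin{theorem}
Every $(n,k,r,\rho)$ LRC code satisfies
\begin{equation}\label{eq:rho}
n-d+1\ge k+\Big(\Big\lceil\frac kr\Big\rceil-1\Big)(\rho-1).
\end{equation}
If $\deg g$ and the sizes of the sets $A_l$ are changed to $r+\rho-1$, then Construction~\ref{cnstr:TB} gives such a code, of length $n=m(r+\rho-1)$, with equality in \eqref{eq:rho}.
\end{theorem}

\begin{IEEEproof}
Modify the rounds in the appendix as follows. Choose an unlisted coordinate and write down the unlisted elements of its set $R$. Color the last $\rho-1$ of them red (all of them, if there are fewer) and the rest black. The red symbols of a round are determined by the other symbols in $R$, all of which precede them. A round has at most $r$ black entries, and if it has any, then it has exactly $\rho-1$ red ones. The same count now gives \eqref{eq:rho}.

For the construction, each $f_a$ agrees on $A_l$ with a polynomial of degree less than $r$, so distinct restrictions to $A_l$ differ in at least $\rho$ places. The rest of the proof of Theorem~\ref{thm:main} applies with the degrees $t+(\rho-1)\lfloor t/r\rfloor$ and with $D=u(r+\rho-1)+v$. It gives dimension $k$ and $n-d+1=D+1=k+u(\rho-1)$.
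\end{IEEEproof}

\section{Conclusions}
The optimality of Reed--Solomon codes rests on two facts: a nonzero polynomial has no more roots than its degree, and any $n-d+1$ coordinates determine a codeword. The same two facts suffice for Tamo--Barg codes. The construction skips one degree after every $r$ degrees it uses, while any code with locality $r$, suitably ordered, has a redundant coordinate after at most $r$ others. On both sides the cost is $\lceil k/r\rceil-1$.

\appendix[Proof of Theorem \ref{thm:bound}]
\begin{IEEEproof}
List all $n$ coordinates in rounds. In each round choose an unlisted coordinate $i$, write the unlisted elements of $I_i$ in black, and then write $i$ in red.

The symbol in a red coordinate is a function of the symbols listed before it. Hence the symbols in any initial segment of the list are determined by the black ones in that segment. The first $n-d+1$ entries distinguish all $q^k$ codewords, so at least $k$ of them are black. These black entries come from at least $\lceil k/r\rceil$ rounds, and each of those rounds, except possibly the last, has its red entry inside the segment. Therefore
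$$
n-d+1\ \ge\ k+\lceil k/r\rceil-1,
$$
which is \eqref{eq:bound}. The full list also contains the red entry of the last of those rounds, so $n\ge k+\lceil k/r\rceil$, which gives \eqref{eq:rate}.
\end{IEEEproof}

{\em Remark:} The papers \cite{GHSY,FY} assume recovering sets only for the information coordinates. The proof covers this case too. Choose $i$ among the information coordinates until all of them are listed, and then append the remaining coordinates in red.

\end{document}
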